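\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^{+}(\Omega)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathbf{G}}
\newcommand{\W}{\dot{W}^{1,2}_{0}(\Omega)}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Level sets and generalized energy]{A level set approach to sublinear
elliptic equations with finite generalized energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Seesanea and Verbitsky for the equation
\[
-\operatorname{div}(\A\nabla u)=\sigma u^{q}+\mu, \qquad 0<q<1,
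\]
to have a positive solution with zero boundary values and
$\int_\Omega|\nabla u|^{2}u^{\gamma-1}dx<\infty$. Here $\gamma>0$,
$\sigma$ and $\mu$ are nonnegative Radon measures, and $\Omega\subseteq\R^n$ is any
domain with a Green function. The proof applies classical potential theory to
level sets of Green potentials, and treats all $\gamma$ and $q$ at once.
It also extends the uniqueness statement from $\gamma=1$ to every $\gamma>0$.
\end{abstract}
\maketitle

\section{Introduction}\label{Sect:Intro}
This paper concerns positive solutions of the problem
\begin{equation}\label{problem}
\LL u=\sigma u^{q}+\mu \quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $0<q<1$, and $\sigma,\mu$ belong to the class $\M$ of nonnegative Radon
measures on a domain $\Omega\subseteq\R^n$, $n\ge2$.

The operator is $\LL u=-\operatorname{div}(\A\nabla u)$, with a real symmetric
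measurable matrix $\A(x)$ whose eigenvalues lie in a fixed interval
$[m,M]\subset(0,\infty)$ for a.e.\ $x$. Our only assumption on $\Omega$ is that
$\LL$ has a positive Green function $G$ there. For $\omega\in\M$ we write
\[
\g\omega(x):=\int_\Omega G(x,y)\,d\omega(y),
\]
and we read \eqref{problem} as $u=\g(u^qd\sigma)+\g\mu$
(see Definition \ref{def:sol}).

Given $\gamma>0$, a positive potential $u=\g\omega$ has two generalized energies,
\[
\mathbb{E}_\gamma[u]:=\int_\Omega|\nabla u|^2u^{\gamma-1}\,dx
\qquad\text{and}\qquad
\E_\gamma[\omega]:=\int_\Omega(\g\omega)^\gamma\,d\omega .
\]
We prove the following result.

\begin{Thm}\label{thm:main}
Let $0<q<1$, $\gamma>0$, and $\sigma,\mu\in\M$ with $\sigma\not\equiv0$.
A positive solution $u$ of \eqref{problem} satisfies $\mathbb{E}_\gamma[u]<\infty$
if and only if $u^{\frac{\gamma+1}{2}}\in\W$. A positive solution with these
properties exists if and only if
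\begin{equation}\label{cond}
\g\sigma\in L^{\frac{\gamma+q}{1-q}}(\Omega,d\sigma)
\qquad\text{and}\qquad
\g\mu\in L^{\gamma}(\Omega,d\mu).
\end{equation}
It is then unique, and it is the smallest positive solution of \eqref{problem}.
In particular, for $\gamma=1$ it is the only positive solution in $\W$.
\end{Thm}

This is the main theorem of Seesanea and Verbitsky \cite[Theorem 1.1]{SV2}, except
that they prove uniqueness only for $\gamma=1$, and state minimality among solutions
of finite generalized energy. The case $\gamma=1$, $\LL=-\Delta$ had been settled in
\cite{CV,SV1}, and bounded solutions on $\R^n$ were studied by Brezis and Kamin
\cite{BK}. Verbitsky \cite{V2} proved uniqueness with no energy condition when $G$
is quasi-metrically modifiable, as it is for the Laplacian in a bounded uniform
domain; see also \cite{SHS}. We have not found uniqueness for all $\gamma$ in
arbitrary domains in the literature.

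The proof in \cite{SV2} rests on the iterated inequalities of \cite{GV} and on a
weighted norm inequality from \cite{V1}, which is obtained from equilibrium measures
and interpolation. The interaction of $\sigma$ and $\mu$ is handled in three cases,
according to the sign of $\gamma+q-1$. The comparison of the two energies takes three
more cases, and uses Hardy-type inequalities, an auxiliary sublinear equation and the
Deny--Lions theorem.

The closest later work, and the shortest route known to us, is that of Hara and
Seesanea \cite{HS} on $\R^n$ and of Hara \cite{H} on bounded domains with
$\mu\equiv0$. They truncate the measures, pass to Dirichlet integrals, and derive a
mutual energy estimate from the inequalities of Picone and H\"older. Their method
covers quasilinear operators, which ours does not.

Our argument starts from the following form of the maximum principle:
\[
\g\big(\omega|_{\{u\le t\}}\big)\le\min(u,t),\qquad u=\g\omega .
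\]
Integration in $t$ gives the lower bound that makes \eqref{cond} necessary.
Fubini's theorem and summation over $t=2^k$ give one estimate (Lemma \ref{lem:key})
which yields both existence and uniqueness. That estimate involves no gradients and
no approximation, and it replaces the weighted norm, iterated, Hardy and Picone
inequalities. Gradients enter only in the comparison of the two energies, which we
reduce to testing $\LL u=\omega$ with $(u-t)_+$. The only results we quote are the
classical ones listed in Sect.~\ref{Sect:Prelim}.

Several of the devices are borrowed. Dyadic level sets are familiar from the
capacitary inequalities of Maz'ya \cite{M} and Hansson \cite{Han}. Symmetry is paired
with the maximum principle in a related way in the weak-type estimates of
\cite{QV,V1}. Lemma \ref{lem:lower} is due to Grigor'yan and Verbitsky \cite{GV} and
goes back to \cite{BK}; we include a proof. The monotone iteration is that of
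\cite{V1,SV2}, applied to measures truncated as in \cite{HS}. The last step of the
uniqueness proof is Krasnosel'skii's scaling argument \cite{Kr}, also used in
\cite{V2}.

Section \ref{Sect:Prelim} contains the background. The energy identity and the level
set estimate are proved in Sect.~\ref{Sect:Energy}, and Theorem \ref{thm:main} in
Sect.~\ref{Sect:Soln}.

\section{Preliminaries}\label{Sect:Prelim}
We fix smooth domains $\Omega_1\Subset\Omega_2\Subset\cdots$ with union $\Omega$.
The restriction of a measure $\omega$ to a Borel set $E$ is written $\omega|_E$.

\subsection{Function spaces}
Put
\[
D(f,g):=\int_\Omega\A\nabla f\cdot\nabla g\,dx,\qquad D(f):=D(f,f).
\]
A function $f\in W^{1,2}_{loc}(\Omega)$ belongs to $\W$ if there are
$\varphi_j\in C_0^\infty(\Omega)$ with $\nabla\varphi_j\to\nabla f$ in $L^2(\Omega)$
and $\varphi_j\to f$ in $L^2_{loc}(\Omega)$. (Our proof also gives Theorem
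\ref{thm:main} if the second convergence is left out of the definition.) Functions in
$W_0^{1,2}(\Omega_j)$ are extended by zero. We use two standard properties.
\begin{itemize}
\item[(S1)] If $f\in\W$, and $\phi\in C^1(\R)$ has bounded derivative and
$\phi(0)=0$, then $\phi(f)\in\W$.
\item[(S2)] If $f_j\in\W$, $D(f_j)\le B<\infty$, and $0\le f_j\uparrow f<\infty$
a.e., then $f\in\W$ and $D(f)\le B$.
\end{itemize}
For (S2), Poincar\'e's inequality bounds $f_j$ in $L^2_{loc}$. Hence $f_j\to f$ in
$L^2_{loc}$ and $\nabla f_j\to\nabla f$ weakly in $L^2$, and Mazur's lemma applies.

\subsection{$\A$-superharmonic functions}
We follow the terminology of \cite{HKM}, and take the next facts from Chapters 7, 10
and 21 of that book. A nonnegative $\A$-superharmonic function $u$ is lower
semicontinuous, quasicontinuous, and in $W^{1,1}_{loc}(\Omega)$. It has a Riesz
measure $\omega\in\M$, determined by
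\begin{equation}\label{riesz}
D(u,\varphi)=\int_\Omega\varphi\,d\omega,\qquad\varphi\in C_0^\infty(\Omega).
\end{equation}
The truncations $\min(u,k)$ are $\A$-superharmonic and lie in $W^{1,2}_{loc}(\Omega)$.

\subsection{Green potentials}
The Green function (see \cite{LSW,K}) is positive, symmetric and lower
semicontinuous, and has the following classical properties.
\begin{itemize}
\item[(G1)] \emph{Riesz decomposition.} A potential $\g\omega\not\equiv\infty$ is
$\A$-superharmonic with Riesz measure $\omega$. A nonnegative $\A$-superharmonic
function is the potential of its Riesz measure if and only if $0$ is its only
nonnegative $\A$-harmonic minorant.
\item[(G2)] \emph{Maximum principle.} If $t>0$ and $\g\omega\le t$ on the support of
$\omega$, then $\g\omega\le t$ in $\Omega$.
\end{itemize}
Let $\omega\in\M$ and $u=\g\omega$. The set $\{u\le t\}$ is closed in $\Omega$, so it
contains the support of $\omega|_{\{u\le t\}}$. Since
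$\g(\omega|_{\{u\le t\}})\le u$, property (G2) gives
\begin{equation}\label{mp}
\g\big(\omega|_{\{u\le t\}}\big)\le\min(u,t)\quad\text{in }\Omega,\qquad t>0.
\end{equation}

\subsection{Exhaustion}\label{Sect:exh}
Let $u=\g\omega$ be bounded, and let $h_j$ be the $\A$-harmonic function in
$\Omega_j$ with $u-h_j\in W_0^{1,2}(\Omega_j)$. The comparison principle gives
$0\le h_{j+1}\le h_j\le u$ in $\Omega_j$. By Harnack's theorem $\lim h_j$ is
$\A$-harmonic, so it vanishes by (G1). Thus the functions $z_j:=u-h_j$, extended by
zero, increase to $u$ at every point. For all quasicontinuous
$g\in W^{1,2}_0(\Omega_j)$,
\begin{equation}\label{test}
D(z_j,g)=D(u,g)=\int_{\Omega_j}g\,d\omega .
\end{equation}
The first equality holds because $h_j$ is $\A$-harmonic. The second is the usual
extension of \eqref{riesz} to Sobolev test functions, valid since
$u\in W^{1,2}(\Omega_j)$; see \cite{BB} or \cite[Theorem 2.39]{MZ}.

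\section{Generalized energy and level sets}\label{Sect:Energy}
Our first goal is a new proof of the energy identity of \cite[Theorem 3.1]{SV2}.
For finite measures with bounded potentials, a short proof is also given in
\cite[Sect.~4]{H}.

\begin{Thm}\label{thm:energy}
Let $\gamma>0$, $\omega\in\M$, $\omega\not\equiv0$, and
$u=\g\omega\not\equiv\infty$. Then
\begin{equation}\label{identity}
\E_\gamma[\omega]=\gamma\int_\Omega(\A\nabla u\cdot\nabla u)\,u^{\gamma-1}\,dx
\end{equation}
in $[0,\infty]$. The common value is finite if and only if
$u^{\frac{\gamma+1}{2}}\in\W$.
\end{Thm}

We deduce this from a formula in which $\gamma$ does not appear.

\begin{Lem}\label{lem:tail}
If $u=\g\omega$ is bounded and $t>0$, then
\begin{equation}\label{tail}
\int_{\{u>t\}}\A\nabla u\cdot\nabla u\,dx=\int_\Omega(u-t)_+\,d\omega .
\end{equation}
If the common value is finite, then $(u-t)_+\in\W$.
\end{Lem}

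\begin{proof}
Let $g:=(u-t)_+$, so that the left side of \eqref{tail} is $D(g)$. With $z_j$ as in
Sect.~\ref{Sect:exh}, let $g_j:=(z_j-t)_+\in W_0^{1,2}(\Omega_j)$. Then
$g_j\uparrow g$. Almost everywhere, $\nabla g_j$ equals $\nabla z_j$ on
$\{z_j>t\}\subseteq\{u>t\}$ and vanishes off $\{z_j>t\}$. So \eqref{test}, applied to
$g_j$, reads
\[
D(g_j)=D(g,g_j)=\int_\Omega g_j\,d\omega .
\]
The first equality and the Cauchy--Schwarz inequality give $D(g_j)\le D(g)$. Letting
$j\to\infty$, we get $\int g\,d\omega\le D(g)$. If $\int g\,d\omega<\infty$, then (S2)
gives $g\in\W$ and $D(g)\le\int g\,d\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $J[u]$ be the right side of \eqref{identity}, and $p:=\frac{\gamma+1}{2}$.
If $u^p\in\W$, the chain rule, applied to the truncations of $u$, gives
$J[u]=\gamma p^{-2}D(u^p)<\infty$. It remains to prove \eqref{identity}, and that
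$u^p\in\W$ when its sides are finite.

\smallskip
\emph{Step 1: bounded $u$.} We may assume that one side of \eqref{identity} is
finite. On $\{u>t\}$ the function $u$ lies between two positive constants, so the
quantity in \eqref{tail} is finite for every $t>0$. It equals
$\int_t^\infty\omega(\{u>s\})\,ds$. Hence the image of the measure
$(\A\nabla u\cdot\nabla u)\,dx$ under $u\colon\Omega\to(0,\infty)$ is
$\omega(\{u>s\})\,ds$. Integrating $\gamma s^{\gamma-1}$ against it gives
\eqref{identity}.

Next, $f_t:=(u^p-t^p)_+$ equals $\phi((u-t)_+)$, where $\phi(y)=(y+t)^p-t^p$ for
$0\le y\le\sup u$. By Lemma \ref{lem:tail} and (S1), $f_t\in\W$. As
$D(f_t)\le p^2J[u]/\gamma$ and $f_t\uparrow u^p$ when $t\downarrow0$, (S2) gives
$u^p\in\W$.

\smallskip
\emph{Step 2: $J[u]\le\E_\gamma[\omega]$ in general.} Suppose
$\E_\gamma[\omega]<\infty$. Then $u<\infty$ $\omega$-a.e., so the potentials
$v_k:=\g(\omega|_{\{u\le k\}})$ increase to $u$. They are bounded by \eqref{mp}. By
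Step 1, $v_k^p\in\W$ and $\gamma p^{-2}D(v_k^p)\le\E_\gamma[\omega]$. By (S2), the
same is true of $u^p$.

\smallskip
\emph{Step 3: $\E_\gamma[\omega]\le J[u]$ in general.} By (G1), $u_k:=\min(u,k)$ is
the potential of its Riesz measure $\omega_k$. By Step 1,
$\E_\gamma[\omega_k]=J[u_k]\le J[u]$. Let $\varphi\in C_0^\infty(\Omega)$ satisfy
$0\le\varphi\le u^\gamma$. Then $\varphi\le u_k^\gamma$ for large $k$, and
$\nabla u_k\to\nabla u$ in $L^1_{loc}$, so
\[
\int_\Omega\varphi\,d\omega=\lim_{k\to\infty}D(u_k,\varphi)
=\lim_{k\to\infty}\int_\Omega\varphi\,d\omega_k\le J[u].
\]
Since $u^\gamma$ is lower semicontinuous, the supremum of the left side over all such
$\varphi$ is $\E_\gamma[\omega]$.
\end{proof}

The next lemma is our main estimate. It controls the interaction of two arbitrary
measures.

\begin{Lem}\label{lem:key}
Let $\gamma,\eps>0$, $0\le s<1$, $\omega,\nu\in\M$, and $u=\g\omega$. Put
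$S:=\{u<\infty\}\cap\{\g\nu\le\eps u^{1-s}\}$. Then
\begin{equation}\label{key}
\int_S u^{\gamma+s}\,d\nu\le C_\gamma\,\eps\,\E_\gamma[\omega],
\qquad C_\gamma:=\frac{4^{\gamma+1}}{1-2^{-\gamma}}.
\end{equation}
Consequently, if $u<\infty$ $\nu$-a.e., then
\begin{equation}\label{young}
\int_\Omega u^{\gamma+s}\,d\nu\le C_\gamma\,\eps\,\E_\gamma[\omega]
+\int_\Omega\Big(\frac{\g\nu}{\eps}\Big)^{\frac{\gamma+s}{1-s}}d\nu .
\end{equation}
\end{Lem}

\begin{proof}
For $t>0$ let $S_t:=S\cap\{2t<u\le4t\}$. On this set $\g\nu\le\eps(4t)^{1-s}$.
Applying \eqref{mp} to $\nu$ and to $\omega$, we find
\[
\g(\nu|_{S_t})\le\eps(4t)^{1-s}\ \text{ in }\Omega,
\qquad
\g(\omega|_{\{u>t\}})\ge u-t\ge t\ \text{ on }S_t .
\]
By the symmetry of $G$ and Fubini's theorem,
\[
t\,\nu(S_t)\le\int_{S_t}\g(\omega|_{\{u>t\}})\,d\nu
=\int_{\{u>t\}}\g(\nu|_{S_t})\,d\omega
\le\eps(4t)^{1-s}\omega(\{u>t\}).
\]
Therefore
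\[
\int_{S_t}u^{\gamma+s}\,d\nu\le(4t)^{\gamma+s}\nu(S_t)
\le4^{\gamma+1}\eps\,t^\gamma\,\omega(\{u>t\}).
\]
Sum over $t=2^k$, $k\in\mathbb{Z}$. The sets $S_{2^k}$ cover $S\cap\{u>0\}$, and
$\sum_{2^k<u}2^{k\gamma}\le u^\gamma/(1-2^{-\gamma})$, so \eqref{key} follows. On
$\{u<\infty\}\setminus S$ we have $u^{1-s}<\g\nu/\eps$, which gives \eqref{young}.
\end{proof}

\section{Existence and uniqueness of positive solutions}\label{Sect:Soln}
Throughout this section $0<q<1$, $\gamma>0$, and $\sigma,\mu\in\M$ with
$\sigma\not\equiv0$. The notion of solution is that of \cite[Definition 4.1]{SV2}.

\begin{Def}\label{def:sol}
A \emph{positive solution} of \eqref{problem} is a positive $\A$-superharmonic
function $u\in L^q_{loc}(\Omega,d\sigma)$ such that
\begin{equation}\label{inteq}
u=\g(u^qd\sigma)+\g\mu\quad\text{in }\Omega .
\end{equation}
\end{Def}

We begin with the lower bound of \cite{BK,GV}.

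\begin{Lem}\label{lem:lower}
Every positive solution $u$ satisfies $\g\sigma\le u^{1-q}/(1-q)$ in $\Omega$.
\end{Lem}

\begin{proof}
Write $u=\g\omega$ with $d\omega=u^qd\sigma+d\mu$. Since $0<u<\infty$
$\sigma$-a.e., we have $d\sigma\le u^{-q}d\omega$. Inserting
$u^{-q}=q\int_0^\infty\chi_{\{u\le t\}}\,t^{-q-1}dt$ and using \eqref{mp}, we get
\[
\g\sigma\le q\int_0^\infty\g(\omega|_{\{u\le t\}})\,\frac{dt}{t^{q+1}}
\le q\int_0^\infty\min(u,t)\,\frac{dt}{t^{q+1}}=\frac{u^{1-q}}{1-q}.
\qedhere
\]
\end{proof}

\begin{Thm}\label{thm:exist}
There is a positive solution
$u\in L^{\gamma+q}(\Omega,d\sigma)\cap L^\gamma(\Omega,d\mu)$ if and only if
\eqref{cond} holds.
\end{Thm}

\begin{proof}
Necessity follows from Lemma \ref{lem:lower} and the inequality $\g\mu\le u$.

Assume \eqref{cond}, and set
\[
\sigma_j:=\sigma|_{\Omega_j\cap\{\g\sigma\le j\}},\qquad
\mu_j:=\mu|_{\Omega_j\cap\{\g\mu\le j\}} .
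\]
These measures are finite, their potentials are bounded by \eqref{mp}, and they
increase to $\sigma$ and $\mu$ by \eqref{cond}. Fix $i$ with $\sigma_i\not\equiv0$.
Then $\delta:=\inf_{\Omega_i}\g\sigma_i>0$, because $\g\sigma_i$ is positive and lower
semicontinuous. Starting from $u_i:=\delta^{\frac1{1-q}}\chi_{\Omega_i}$, define
\[
d\omega_j:=u_j^q\,d\sigma_j+d\mu_j,\qquad u_{j+1}:=\g\omega_j,\qquad j\ge i .
\]
We have $u_{i+1}\ge\delta^{\frac q{1-q}}\g\sigma_i\ge u_i$. By induction, the sequence
$u_j$ increases, each $u_j$ is bounded, and each $\omega_j$ is finite. Hence
$\E_\gamma[\omega_j]<\infty$.

Apply \eqref{young} to $\omega_j$, with $\eps:=1/(4C_\gamma)$, once for
$(\nu,s)=(\sigma,q)$ and once for $(\nu,s)=(\mu,0)$. Since $u_j\le u_{j+1}$, we obtain
\begin{equation}\label{absorb}
\E_\gamma[\omega_j]\le\int_\Omega u_{j+1}^{\gamma+q}\,d\sigma
+\int_\Omega u_{j+1}^\gamma\,d\mu\le\tfrac12\,\E_\gamma[\omega_j]+B,
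\end{equation}
where
\[
B:=\int_\Omega\Big(\frac{\g\sigma}{\eps}\Big)^{\frac{\gamma+q}{1-q}}d\sigma
+\int_\Omega\Big(\frac{\g\mu}{\eps}\Big)^{\gamma}d\mu<\infty .
\]
So $\E_\gamma[\omega_j]\le2B$, and the middle term of \eqref{absorb} is at most $2B$.
By monotone convergence, $u:=\lim u_j$ satisfies \eqref{inteq} and lies in
$L^{\gamma+q}(\Omega,d\sigma)\cap L^\gamma(\Omega,d\mu)$. In particular
$u\in L^q_{loc}(\Omega,d\sigma)$ and $u\not\equiv\infty$, so $u$ is
$\A$-superharmonic. Finally, $u\ge u_{i+1}>0$.
\end{proof}

Uniqueness comes from the other inequality in Lemma \ref{lem:key}.

\begin{Thm}\label{thm:unique}
If $u$ and $w$ are positive solutions and $u\in L^{\gamma+q}(\Omega,d\sigma)$, then
$u\le w$ in $\Omega$.
\end{Thm}

\begin{proof}
Take $K>1$ with $K^{1-q}\ge2$, and put
\[
E:=\{u>Kw\},\qquad d\tau:=\chi_E\,u^q\,d\sigma,\qquad z:=\g\tau .
\]
Then $z\le u$, so $\E_\gamma[\tau]\le\int_\Omega u^{\gamma+q}d\sigma<\infty$. Since
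$u^q\le K^qw^q$ off $E$, equation \eqref{inteq} for $u$ and for $w$ gives
\begin{equation}\label{split}
u\le z+K^qw\quad\text{in }\Omega .
\end{equation}
Consider a point of $E$ where $u$ is finite; $\sigma$-a.e.\ point of $E$ is of this
kind. There $K^qw\le u/2$, so $Kw\le u\le2z<\infty$ by \eqref{split}. Lemma
\ref{lem:lower} for $w$ then shows that, at this point,
\[
\g\sigma\le\eps z^{1-q},\qquad\text{where }\ \eps:=\frac{(2/K)^{1-q}}{1-q}.
\]
Thus \eqref{key}, with $(\omega,\nu,s)=(\tau,\sigma,q)$, yields
\[
\E_\gamma[\tau]=\int_Ez^\gamma u^q\,d\sigma\le2^q\int_Ez^{\gamma+q}\,d\sigma
\le2^qC_\gamma\,\eps\,\E_\gamma[\tau].
\]
Choose $K$ so large that $2^qC_\gamma\eps<1$. Then $\E_\gamma[\tau]=0$, so
$\tau\equiv0$ because $G>0$, and \eqref{split} becomes $u\le K^qw$.

If $u\le\lambda w$ with $\lambda\ge1$, then \eqref{inteq} gives $u\le\lambda^qw$.
Hence $u\le K^{q^j}w$ for every $j\ge1$, and $u\le w$ follows as $j\to\infty$.
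\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A positive solution $u$ is the potential of $d\omega=u^qd\sigma+d\mu$, and
\[
\E_\gamma[\omega]=\int_\Omega u^{\gamma+q}\,d\sigma+\int_\Omega u^\gamma\,d\mu .
\]
By Theorem \ref{thm:energy} and ellipticity, the three conditions
\[
\mathbb{E}_\gamma[u]<\infty,\qquad u^{\frac{\gamma+1}{2}}\in\W,\qquad
u\in L^{\gamma+q}(\Omega,d\sigma)\cap L^\gamma(\Omega,d\mu)
\]
are therefore equivalent. The existence criterion is now Theorem \ref{thm:exist}.
Minimality, and with it uniqueness, is Theorem \ref{thm:unique}.
\end{proof}

\end{document}
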